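\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\W}{\mathbb{W}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\ST}{\mathrm{ST}}
\newcommand{\FP}{\mathrm{FP}}
\newcommand{\BFF}{\mathrm{BFF}}
\newcommand{\MPT}{\mathrm{MPT}}
\newcommand{\LST}{\lambda(\sem{\ST})}
\newcommand{\R}{\mathcal{R}}
\newcommand{\e}{\mathtt{e}}
\newcommand{\cmd}{\mathtt{c}}
\newcommand{\x}{\mathtt{x}}
\newcommand{\y}{\mathtt{y}}
\newcommand{\z}{\mathtt{z}}
\newcommand{\uu}{\mathtt{u}}
\newcommand{\op}{\mathtt{op}}
\newcommand{\pred}{\mathtt{pred}}
\newcommand{\suc}{\mathtt{suc}}
\newcommand{\skp}{\mathtt{skip}}
\newcommand{\while}{\mathtt{while}}
\newcommand{\rep}{\mathtt{repeat}}
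\newcommand{\ret}{\ \mathtt{return}\ }
\newcommand{\cond}[3]{\mathtt{if}(#1)\{#2\}\,\mathtt{else}\,\{#3\}}
\newcommand{\eq}{\mathrel{{=}{=}}}
\newcommand{\cut}{\upharpoonright}
\newcommand{\nrm}[2]{\lVert #1\rVert_{#2}}
\newcommand{\lmin}{\mathrm{lmin}}
\newcommand{\rl}[3]{\dfrac{#1}{#2}\,\text{\small(#3)}}

\title{A direct proof of the tier-based characterization\\ of the Basic Feasible Functionals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hainry, Kapron, Marion and P\'echoux characterized the class $\BFF_2$ of type-2 polynomial time functionals as the lambda closure of the terminating programs of an imperative language with oracles and tiers. We give a short proof of their theorem, for the same language and type system. Soundness comes from one inequality, which bounds the lengths of the words stored at a tier by a second-order polynomial in the lengths stored above it. Completeness comes from three one-line programs. No intermediate class of machines is needed, and the only result on $\BFF_2$ that we import is its standard description by oracle Turing machines.
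\end{abstract}

\section{Introduction}

The Basic Feasible Functionals extend polynomial time to computations that take functions as arguments. Their type-2 part $\BFF_2$ goes back to Mehlhorn~\cite{M76} and has two standard definitions, one by lambda-terms with bounded recursion~\cite{CU93} and one by oracle Turing machines running in second-order polynomial time~\cite{KC96}. Both contain explicit bounds. Hainry, Kapron, Marion and P\'echoux~\cite{HKMP22} showed that a type system for while programs can take the place of these bounds.

Their proof is indirect in both directions.
\begin{enumerate}
\item For soundness, a series of lemmas on non-interference and on typing derivations leads to two separate properties of executions, \emph{polynomial step count} and \emph{finite lookahead revision}. These define a class $\MPT$, which is shown to be invariant under padding of the oracle. The proof then applies the characterization of $\BFF_2$ through $\MPT$ in~\cite{KS18}, which in turn rests on~\cite{KC96}.
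\item For completeness, the type system of~\cite{MP14} is embedded in the new one, so that its characterization of $\FP$ can be imported. A further characterization of $\BFF_2$, by bounded iteration, is imported from~\cite{KS19}.
\end{enumerate}

\paragraph{Our contribution.}
We prove their main theorem without these detours. Write $\sem{\ST}$ for the functionals computed by safe (that is, typable) and terminating programs, and $\lambda(X)_2$ for the type-2 functionals that are lambda-definable from $X$.

\begin{thm}[\cite{HKMP22}]\label{thm:main}
$\LST_2=\BFF_2$.
\end{thm}

For soundness, we bound lengths first and time afterwards. Let $m_t$ be, roughly, the greatest length that a variable of tier at least $t$ reaches during a run. Consider an assignment that lies in a loop and can increase this length. The typing rules force all loops around it, and all bounds on its oracle queries, to have tier greater than $t$. Thus $m_{t+1}$ controls both how often the assignment is executed and how much it adds. This gives
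\[
m_t\le H(m_{t+1})
\]
for a second-order polynomial $H$ (Theorem~\ref{thm:size}). There are finitely many tiers, so all lengths are bounded, and the time bound follows at once.

The order in which long and short queries occur plays no part in this argument. Hence it also covers some safe programs that do not have finite lookahead revision (Example~\ref{ex:guard}).

For completeness, we let the lambda closure do all the composing. It is then enough to type three programs of the same shape: one multiplies lengths, one repeats a machine step, and one iterates the oracle.

Apart from textbook simulations between machine models, we use one external result: a functional computable in second-order polynomial time is basic feasible~\cite{KC96}. This result does not concern tiers or programs, and the original proof also depends on it. In~\cite{KS18,HKMP25} the machine description is taken as the definition of $\BFF_2$.

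\medskip\noindent\textit{Outline.}
\S\ref{s:rel} discusses earlier work. \S\ref{s:lang} and \S\ref{s:types} recall the definitions of~\cite{HKMP22}, and \S\ref{s:ex} illustrates them. The proof consists of the size bound (\S\ref{s:prop}), soundness (\S\ref{s:sound}) and completeness (\S\ref{s:comp}).

\section{Related work}\label{s:rel}

\paragraph{Tiers and non-interference.}
Tiered while programs were introduced by Marion~\cite{M11}, who adapted the security types of~\cite{VIS96}. Parts (1) and (2) of Lemma~\ref{lem:syntax} are the usual simple security and confinement properties of such systems. The idea behind Lemma~\ref{lem:loop}, that a terminating loop cannot revisit one of its polynomially many high-tier states, comes from~\cite{M11,MP14} and is also present in~\cite{HKMP22}. We prove that lemma by taking a program slice~\cite{W84}. Bounds that are additive in some variables and polynomial in others are familiar from safe recursion~\cite{BC92} and from the flow calculus of~\cite{JK09}. What we add is a single recurrence that accounts for operators and oracle calls together.

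\paragraph{Characterizations of $\BFF_2$.}
The authors of~\cite{HKMP22} later removed the external lambda closure~\cite{HKMP25} and added declassification~\cite{HKMP24}. These results also go through the restricted machine classes of~\cite{KS18}, and we know of no earlier proof of Theorem~\ref{thm:main} that avoids those classes. Our completeness proof is a streamlined assembly of known ideas. The clocked simulation follows~\cite{M11,MP14}, the iteration program is a trimmed version of the one in~\cite{HKMP22}, and the passage from iteration to recursion, by pairing and a search for the longest bound, is from Kapron and Steinberg~\cite{KS19}.

\section{Imperative programs with oracles}\label{s:lang}

\subsection{Syntax and semantics}
Fix a finite alphabet $\Sigma\supseteq\{0,1\}$ and put $\W=\Sigma^*$. We write $\epsilon$ for the empty word and $|w|$ for the length of $w$. A \emph{subword} is a contiguous factor. Each operator $\op$ has an arity $r\ge0$ and denotes a total function $\sem{\op}:\W^r\to\W$. The grammar is
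\[
\begin{array}{lrcl}
\text{expressions}&\e&::=&\x\mid\op(\e_1,\dots,\e_r)\mid\phi(\e_1\cut\e_2)\\
\text{commands}&\cmd&::=&\skp\mid\x:=\e\mid\cmd_1;\cmd_2\mid\cond{\e}{\cmd_1}{\cmd_0}\mid\while(\e)\{\cmd\}\\
\text{programs}&\mathtt{p}&::=&\cmd\ret\x.
\end{array}
\]
The symbol $\phi$ stands for an arbitrary total function $\W\to\W$, the \emph{oracle}. In a call $\phi(\e_1\cut\e_2)$, the expression $\e_2$ is the \emph{input bound}. If $\e_1$ and $\e_2$ have values $v$ and $w$, the oracle is queried at
\[
v\cut w=u10^{|w|-|u|},\qquad\text{where $u$ is the prefix of $v$ of length $\min(|v|,|w|)$.}
\]
This query has length $|w|+1$.

A \emph{store} $\mu$ maps variables to words, and commands act on stores in the usual deterministic way. A guard is true when its value is $1$ and false when it is $0$. Any other value blocks the execution, which then does not count as terminating. The inputs of a program are the oracle and the initial values of its variables. The program is \emph{terminating} if it terminates on all inputs. If it has $r$ variables, it then computes a total functional of type $(\W\to\W)\to\W^r\to\W$.

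\subsection{Neutral and positive operators}
\begin{defi}
An operator is \emph{neutral} if it is a constant (arity $0$), or takes its values in $\{0,1\}$, or always returns a subword of one of its arguments. It is \emph{positive} if $|\sem{\op}(w_1,\dots,w_r)|\le\max_j|w_j|+c_{\op}$ for some constant $c_{\op}$ and all arguments, where $\max\emptyset=0$.
\end{defi}

Every neutral operator is positive. We call an \emph{expression} neutral if it is built from variables and neutral operators alone. By induction:
\begin{equation}\label{eq:neutral}
\parbox{0.82\textwidth}{the value of a neutral expression is a subword of $0$, of $1$, of one of its constants, or of the value of one of its variables.}
\end{equation}

Soundness will hold for any set of operators. Completeness needs only the following \emph{basic} ones: the constants $\epsilon$ and $0$; the equality test $\eq$; the operator $\pred$, which deletes the first letter if there is one; and $\suc_a:w\mapsto aw$ for $a\in\Sigma$. All are positive, and all but the $\suc_a$ are neutral. We abbreviate $(\e\eq\epsilon)\eq0$ to $\e\ne\epsilon$.

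\section{Type system}\label{s:types}

\subsection{Tiers and typing judgments}
A \emph{tier} is a natural number. An environment $\Gamma$ gives each variable a tier. An environment $\Delta$ gives, for each operator $\op$ in its domain and each tier $i$, a set $\Delta(\op)(i)$ of types $t_1\to\dots\to t_r\to t$. Relative to $\Gamma$ and $\Delta$, the rules of Figure~\ref{fig:rules} assign triples $(t,i,o)$ to expressions and commands. We call $t$ the \emph{tier}, $i$ the \emph{innermost tier} and $o$ the \emph{outermost tier}.

\begin{figure}[t]
\hrulefill
\begin{gather*}
\rl{}{\vdash\x:(\Gamma(\x),i,o)}{V}\qquad
\rl{t_1\to\dots\to t_r\to t\in\Delta(\op)(i)\qquad\vdash\e_j:(t_j,i,o)\text{ for all }j}{\vdash\op(\e_1,\dots,\e_r):(t,i,o)}{OP}\\[8pt]
\rl{\vdash\e_1:(t,i,o)\qquad\vdash\e_2:(o,i,o)\qquad t<i\qquad t\le o}{\vdash\phi(\e_1\cut\e_2):(t,i,o)}{OR}\\[8pt]
\rl{}{\vdash\skp:(0,i,o)}{SK}\qquad
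\rl{\vdash\cmd:(t,i,o)}{\vdash\cmd:(t+1,i,o)}{SUB}\\[8pt]
\rl{\vdash\e:(t,i,o)\qquad\Gamma(\x)\le t}{\vdash\x:=\e:(\Gamma(\x),i,o)}{A}\qquad
\rl{\vdash\cmd_1:(t,i,o)\qquad\vdash\cmd_2:(t,i,o)}{\vdash\cmd_1;\cmd_2:(t,i,o)}{S}\\[8pt]
\rl{\vdash\e:(t,i,o)\qquad\vdash\cmd_1:(t,i,o)\qquad\vdash\cmd_0:(t,i,o)}{\vdash\cond{\e}{\cmd_1}{\cmd_0}:(t,i,o)}{C}\\[8pt]
\rl{\vdash\e:(t,i,o)\qquad\vdash\cmd:(t,t,o)\qquad1\le t\le o}{\vdash\while(\e)\{\cmd\}:(t,i,o)}{W}\\[8pt]
\rl{\vdash\e:(t,i,t)\qquad\vdash\cmd:(t,t,t)\qquad1\le t}{\vdash\while(\e)\{\cmd\}:(t,i,0)}{W$_0$}
\end{gather*}
\hrulefill
\caption{The typing rules of~\cite{HKMP22}}\label{fig:rules}
\end{figure}

\subsection{Safe environments and programs}
\begin{defi}\label{def:safe}
The environment $\Delta$ is \emph{safe} if every operator of arity $r>0$ in its domain is positive and computable in polynomial time, and each of its types $t_1\to\dots\to t_r\to t\in\Delta(\op)(i)$ satisfies:
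\begin{enumerate}
\item $t\le t_j\le i$ for all $j$;
\item $t<i$ if $\op$ is not neutral.
\end{enumerate}
A program is \emph{safe} if its command has a type for some $\Gamma$ and some safe $\Delta$. The safe and terminating programs form the set $\ST$, and $\sem{\ST}$ is the set of functionals they compute.
\end{defi}

\section{Examples}\label{s:ex}
The two examples below are not used in the proof.

\begin{exa}[Growth down the tiers]
The program
\[
\begin{array}{l}
\while(\x\ne\epsilon)\{\x:=\pred(\x);\ \y:=\suc_1(\phi(\y\cut\x))\};\\
\while(\y\ne\epsilon)\{\y:=\pred(\y);\ \z:=\phi(\z\cut\y)\}\ret\z
\end{array}
\]
is safe with $\x,\y,\z$ of tiers $2,1,0$, using (W$_0$) for both loops. The variable $\x$ never grows. It limits both the number of updates of $\y$ in the first loop and the queries they make. In the second loop, $\y$ does the same for $\z$.
\end{exa}

\begin{exa}[Nested calls in a guard]\label{ex:guard}
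Let $\e$ be $\phi(\x\cut\phi(\x\cut\x))$ and consider the terminating program
\[
\while\big((\x\ne\epsilon)\eq(\e\eq\e)\big)\{\x:=\pred(\x)\}\ret\x.
\]
With $\Gamma(\x)=1$, both calls and the guard can be given type $(1,2,1)$, and the body type $(1,1,1)$. So the program is safe, by (W$_0$). Run it on $1^n$ with an oracle such that $\phi(1^{j+1})=1^{2n-j}$ for $0\le j\le n$. The inner queries have length at most $n+1$, and the outer ones have successive lengths $n+1,\dots,2n+1$. At least $n$ queries are therefore longer than all earlier ones.

Finite lookahead revision asks for a constant bound on this number. It is stated for all safe programs in~\cite[\S6.4]{HKMP22}, so that statement needs a restriction on guards. Theorem~\ref{thm:main} needs none, as we now show.
\end{exa}

\section{Properties of safe programs}\label{s:prop}

\subsection{Notation}
Fix a safe program and a typing derivation for it. Each occurrence of an expression receives exactly one triple, and so has a tier. The \emph{tier of a loop} is that of its guard. Let $k\ge1$ bound both the number of nodes in the syntax tree of the program and the lengths of its constants. For a store $\mu$, put
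\[
\nrm{\mu}{t}=\max\big(\{k\}\cup\{|\mu(\x)|:\Gamma(\x)\ge t\}\big).
\]

The \emph{size} of the oracle is the function $|\phi|(m)=\max_{|w|\le m}|\phi(w)|$. A \emph{second-order polynomial} $P(m)$ is a term built from $m$ and natural numbers by sums, products and applications of $|\phi|$. Such terms are nondecreasing in $m$ and closed under composition. The terms constructed below depend only on the typed program, although their values depend on $\phi$.

\subsection{Assignments}
The next lemma is the only place where the soundness proof looks at the typing rules.

\begin{lem}\label{lem:syntax}\leavevmode
\begin{enumerate}
\item An expression of tier $t$ contains only variables of tier at least $t$.
\item For each assignment $\x:=\e$, the expression $\e$ and the guards of all enclosing loops and conditionals have tier at least $\Gamma(\x)$.
\item If $\x:=\e$ lies in a loop and $\e$ is not neutral, then all enclosing loops and all input bounds in $\e$ have tier greater than $\Gamma(\x)$.
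\end{enumerate}
\end{lem}

\begin{proof}
Passing from an expression to a subexpression preserves $i$ and $o$ and does not lower the tier. For (OP) this holds by safety, and for (OR) because $t\le o$. This proves (1).

Follow the derivation from its root to the instance of (A) that types $\x:=\e$. The command tier never increases along this path, and it ends at $\Gamma(\x)$. At each instance of (C), (W) or (W$_0$) it equals the tier of the guard. With the side condition of (A), this proves (2).

In particular, the loops around the assignment, from the outermost inwards, have tiers $t_1\ge\dots\ge t_\ell$. Suppose that $\ell\ge1$, and let $\e$ have type $(t,i,o)$. Only the loop rules change the innermost tier, so $i=t_\ell$. The rule for the outermost loop gives its body an outermost tier that is at least $t_1\ge1$. This value is never changed afterwards, because only (W$_0$) could change it and that rule requires the value $0$. So $o\ge t_1$. If $\e$ is not neutral, one of its subexpressions is headed by an oracle call or a non-neutral operator. That subexpression has tier at least $t$ and less than $i$. Hence
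\[
\Gamma(\x)\le t<i=t_\ell\le\dots\le t_1\le o.
\]
Every input bound in $\e$ has tier $o$, so (3) follows.
\end{proof}

\subsection{Loops}
Let $N(m)=\big((k+2)(m+1)^2\big)^k$.

\begin{lem}\label{lem:loop}
For every oracle, a terminating execution of a loop of tier $t$ from a store $\mu$ tests the guard of that loop at most $N(\nrm{\mu}{t})$ times.
\end{lem}

\begin{proof}
Let the loop be $\while(\e)\{\cmd\}$, and let $\mu=\mu_0,\dots,\mu_\ell$ be the stores in which $\e$ is tested. Call a variable \emph{high} if its tier is at least $t$, and write $\bar\nu$ for the restriction of a store $\nu$ to the high variables. We show that the $\bar\mu_j$ are distinct and lie in a set of size at most $N(m)$, where $m=\nrm{\mu}{t}$.

In $\cmd$, replace by $\skp$ each maximal subcommand that contains no assignment to a high variable. By Lemma~\ref{lem:syntax}(1,2), the resulting command $\bar\cmd$ mentions only high variables. Whenever $\cmd$ takes $\nu$ to $\rho$, the command $\bar\cmd$ takes $\bar\nu$ to $\bar\rho$. This follows by induction on the execution, since an erased command changes no high variable, and a remaining assignment or guard reads no other variable. So $\bar\mu_j$ determines $\bar\mu_{j+1}$. An equality $\bar\mu_j=\bar\mu_{j+d}$ with $d>0$ would therefore give $\bar\mu_{\ell-d}=\bar\mu_\ell$. This is impossible, because $\e$ reads only high variables, is true in $\mu_{\ell-d}$ and is false in $\mu_\ell$.

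Let $U$ be the set of subwords of $0$, of $1$, of the constants of the program, and of the words $\mu(\x)$ with $\x$ high. These are at most $k+2$ words of length at most $m$, so $|U|\le(k+2)(m+1)^2$. An assignment in $\cmd$ to a high variable $\x$ reads only high variables. Its right-hand side is neutral, since otherwise Lemma~\ref{lem:syntax}(3) would give $t>\Gamma(\x)$. By~\eqref{eq:neutral}, the values of the high variables stay in $U$. This leaves at most $|U|^k\le N(m)$ possibilities for $\bar\mu_j$.
\end{proof}

Loops are nested at most $k$ deep. Regarding the guard of a loop as lying inside that loop, we have:
\begin{equation}\label{eq:visits}
\parbox{0.82\textwidth}{if each loop around a point of the program makes at most $N(m)$ tests whenever it is entered, then a run visits that point at most $N(m)^k$ times.}
\end{equation}

\subsection{Size bound}

\begin{lem}\label{lem:expr}
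There is a second-order polynomial $Q$ such that the following holds for every expression or subexpression $\e$ of the program. If the variables of $\e$ hold words of length at most $m$, and those occurring in its input bounds hold words of length at most $M$, then the value of $\e$ has length at most $m+Q(M)$.
\end{lem}

\begin{proof}
Define a suitable $Q_\e$ for each $\e$ by induction:
\[
Q_\x=0,\qquad
Q_{\op(\e_1,\dots,\e_r)}=c_{\op}+\sum_jQ_{\e_j},\qquad
Q_{\phi(\e_1\cut\e_2)}(M)=|\phi|\big(M+Q_{\e_2}(M)+1\big).
\]
In the last case all variables of $\e_2$ occur in an input bound, so the induction hypothesis applies to $\e_2$ with $m=M$. Let $Q$ be the sum of all the $Q_\e$.
\end{proof}

\begin{thm}[Size bound]\label{thm:size}
There is a second-order polynomial $P$ such that, for every oracle, every store $\mu$ in a terminating run from $\mu_0$ satisfies $\nrm{\mu}{0}\le P(\nrm{\mu_0}{0})$.
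\end{thm}

\begin{proof}
Put $n=\nrm{\mu_0}{0}$, and let $m_t$ be the maximum of $n$ and of $\nrm{\mu}{t}$ over all stores $\mu$ of the run. If $T$ is the largest tier of a variable, then $m_{T+1}=n$.

Fix $t$ and put $M=m_{t+1}$. The quantity $m=\nrm{\mu}{t}$ changes only at assignments $\x:=\e$ with $\Gamma(\x)\ge t$. At such a step the variables of $\e$ hold words of length at most $m$, by Lemma~\ref{lem:syntax}(1,2). If $\e$ is neutral, then $m$ does not increase, by~\eqref{eq:neutral}. Otherwise there are two cases.
\begin{itemize}
\item[(a)] \emph{The assignment lies in a loop.} By Lemma~\ref{lem:syntax}(3), its input bounds and all enclosing loops have tier at least $t+1$. So each execution increases $m$ by at most $Q(M)$, by Lemmas~\ref{lem:syntax}(1) and~\ref{lem:expr}. There are at most $N(M)^k$ executions, by Lemma~\ref{lem:loop} and~\eqref{eq:visits}. Over the whole run, all assignments of this kind thus add at most $k\,N(M)^k\,Q(M)$.
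\item[(b)] \emph{The assignment lies outside all loops.} It increases $m$ by at most $Q(m)$, by Lemma~\ref{lem:expr}. The run has at most $k$ such steps.
\end{itemize}
Cut the run just before each step of kind (b). This gives at most $k+1$ pieces. If a piece starts with $\nrm{\mu}{t}\le m$, then throughout that piece $\nrm{\mu}{t}$ is at most
\[
G_M(m)=m+Q(m)+k\,N(M)^k\,Q(M).
\]
The run starts with $\nrm{\mu_0}{t}\le n\le M$. Hence $m_t\le H(M)$, where $H(M)$ is the result of applying $G_M$ to $M$ exactly $k+1$ times. This $H$ is a second-order polynomial that depends neither on $t$ nor on the run, and we have shown that
\[
m_t\le H(m_{t+1})\qquad\text{for all }t.
\]
Take for $P$ the $(T+1)$-fold composite of $H$.
\end{proof}

\section{Soundness}\label{s:sound}

\subsection{Basic Feasible Functionals}
For a set $X$ of functionals of simple types over $\W$, let $\lambda(X)$ be the set of functionals denoted by closed simply typed lambda-terms with constants for $\epsilon$ and for the members of $X$.\footnote{The constant $\epsilon$ matters only for types with no word argument, such as $(\W\to\W)\to\W$, which would otherwise have no closed term over $\sem{\ST}$. If a word argument $w$ is present, $\epsilon$ can be replaced by the result of the program $\x:=\epsilon\ret\x$ on $w$.}
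Let $\lambda(X)_2$ consist of its members of level $2$, where $\W$ has level $0$ and $\sigma\to\tau$ has level $\max(\mathrm{level}(\sigma)+1,\mathrm{level}(\tau))$. Substituting terms for constants shows that
\begin{equation}\label{eq:closure}
X\subseteq\lambda(Y)\quad\text{implies}\quad\lambda(X)\subseteq\lambda(Y).
\end{equation}

Let $\FP$ be the class of polynomial time functions $\W^r\to\W$. Let $\lmin(v,w)$ be $v$ if $|v|<|w|$, and $w$ otherwise. The recursor of Cook and Urquhart~\cite{CU93}, written over words as in~\cite{KS19}, is given by
\[
\R(g,h,a,\epsilon)=a,\qquad
\R(g,h,a,cs)=\lmin\big(g(cs,\R(g,h,a,c)),\,h(cs)\big)\quad(s\in\Sigma).
\]
By definition, $\BFF=\lambda(\FP\cup\{\R\})$ and $\BFF_2=\lambda(\FP\cup\{\R\})_2$. We use the ``if'' direction of the following theorem.

\begin{thm}[Kapron and Cook~\cite{KC96}]\label{thm:kc}
A functional $F:(\W\to\W)\to\W^r\to\W$ is in $\BFF$ if and only if there are an oracle Turing machine and a second-order polynomial $P$ such that, for all $\phi$ and $w_1,\dots,w_r$, the machine computes $F(\phi,w_1,\dots,w_r)$ in time at most $P(\max_j|w_j|)$.
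\end{thm}

\subsection{Proof of soundness}

\begin{thm}[Soundness]\label{thm:sound}
$\LST\subseteq\BFF$.
\end{thm}

\begin{proof}
Run a program of $\ST$ on words $w_1,\dots,w_r$, and put $m=P(k+\max_j|w_j|)$ with $P$ from Theorem~\ref{thm:size}. Every store of the run satisfies $\nrm{\mu}{0}\le m$. By Lemma~\ref{lem:loop} and~\eqref{eq:visits}, each of the at most $k$ points of the program is visited at most $N(m)^k$ times. By Lemma~\ref{lem:expr}, all intermediate values, including queries and oracle answers, have length at most $m+Q(m)+1$. The finitely many operators of the program are computable in polynomial time.

An oracle Turing machine that executes the program directly therefore takes time polynomial in $m+Q(m)$, even if it is charged for the length of each answer. This is a second-order polynomial bound. So $\sem{\ST}\subseteq\BFF$ by Theorem~\ref{thm:kc}, and~\eqref{eq:closure} completes the proof.
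\end{proof}

\section{Completeness at type-1 and type-2}\label{s:comp}

By~\eqref{eq:closure}, it suffices to define $\R$ and the functions of $\FP$ from $\sem{\ST}$. When a program is used in a lambda-term, we supply $\lambda w.w$ for an unused oracle and $\epsilon$ for auxiliary variables.

\subsection{Counted programs}
We use three disjoint kinds of variables: \emph{registers}, \emph{parameters} and \emph{counters}. A \emph{block} is a loop-free command that assigns only to registers and whose guards are equality tests. Its expressions must be built from registers, basic operators, and calls $\phi(\e\cut\y)$ with $\y$ a parameter. For a parameter $\x$ and a fresh counter $\uu$, we write
\[
\rep(\x)\{\cmd\}\qquad\text{for}\qquad\uu:=\x;\ \while(\uu\ne\epsilon)\{\uu:=\pred(\uu);\ \cmd\}.
\]
A program is \emph{counted} if its command is a block inside zero or more nested $\rep$ loops.

\begin{lem}\label{lem:counted}
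Every counted program is in $\ST$.
\end{lem}

\begin{proof}
All guards take values in $\{0,1\}$, and $\rep(\x)$ executes its body once for each letter of $\x$. So the program terminates.

Give registers tier $0$, and parameters and counters tier $1$. For each basic operator, let $\Delta(\op)(1)$ consist of $0\to\dots\to0$ and, if $\op$ is neutral, also $1\to\dots\to1$. Let $\Delta(\op)(i)$ be empty for $i\ne1$. This environment is safe. The guards and right-hand sides in a block have type $(0,1,1)$; here (OR) applies because input bounds are parameters. So a block has type $(0,1,1)$, and hence $(1,1,1)$ by (SUB). If $\cmd$ has type $(1,1,1)$, then so does $\rep(\x)\{\cmd\}$, by (A), (S) and (W).
\end{proof}

\subsection{Polynomial time functions}

\begin{lem}\label{lem:fp}
$\FP\subseteq\LST$.
\end{lem}

\begin{proof}
Any fixed word is the output of a block. On inputs $x,y,z$, the counted program
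\[
\rep(\x)\{\rep(\y)\{\z:=\suc_1(\z)\}\}\ret\z
\]
returns a word of length $|x||y|+|z|$. By composition, for each polynomial $p$ with natural coefficients, some function in $\LST$ maps $w_1,\dots,w_r$ to a word of length $p(|w_1|,\dots,|w_r|)$.

Let $f\in\FP$. A tape can be simulated by two stacks, with tape symbols coded in binary. So, for some such $p$, a deterministic machine with finitely many stacks over $\Sigma$ computes $f$ within $p(|w_1|,\dots,|w_r|)$ steps. We may assume that it receives the arguments on its first $r$ stacks, leaves the result on the first stack, and idles once it has halted.

Keep the stacks in registers $\z_1,\z_2,\dots$, top letter first. Keep the state in a further register, coding the initial state by $\epsilon$. One machine step is then a block $\mathtt{step}$: the test $\z_j\eq\epsilon$ detects an empty stack, the test $\z_j\eq\suc_a(\pred(\z_j))$ detects the top letter $a$, and $\pred$ and $\suc_a$ pop and push. We obtain $f$ from the counted program
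\[
\rep(\x)\{\mathtt{step}\}\ret\z_1
\]
by supplying for $\x$ a word of length $p(|w_1|,\dots,|w_r|)$.
\end{proof}

\subsection{Type-2 recursion}

\begin{lem}\label{lem:rec}
$\R\in\LST$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:fp}, we may use polynomial time functions freely. One of them is $\mathrm{unpad}$, which deletes the last $1$ of a word, if there is one, and everything after it. It satisfies $\mathrm{unpad}(v\cut b)=v$ whenever $|v|\le|b|$. Let $I(f,a,b,c)$ be the result of the counted program
\[
\rep(\x)\{\z:=\phi(\z\cut\y)\}\ret\z
\]
with oracle $f\circ\mathrm{unpad}$ and with $a,b,c$ as the initial values of $\z,\y,\x$. Then $I\in\LST$, and $I(f,a,b,c)=f^{|c|}(a)$ provided that $|f^j(a)|\le|b|$ for all $j<|c|$.

Next we pass from iteration to recursion. Code pairs by $\langle u,v\rangle=1^{|u|}0uv$, with second projection $\pi_2$. Define $S\in\LST$ by
\[
S(g,a,b,c)=\pi_2\big(I(f,\langle\epsilon,a\rangle,\langle c,b\rangle,c)\big),
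\qquad f(\langle u,v\rangle)=\langle u',g(u',v)\rangle,
\]
where $u'$ is the prefix of $c$ of length $\min(|u|+1,|c|)$, and malformed pairs are read as $\langle\epsilon,\epsilon\rangle$. Consider the recursion $\rho(\epsilon)=a$, $\rho(us)=g(us,\rho(u))$. For $j\le|c|$ we have $f^j(\langle\epsilon,a\rangle)=\langle u,\rho(u)\rangle$, where $u$ is the prefix of $c$ of length $j$. This pair is no longer than $\langle c,b\rangle$ if $|\rho(u)|\le|b|$. Hence
\begin{equation}\label{eq:rec}
S(g,a,b,c)=\rho(c)\quad\text{provided that $|\rho(u)|\le|b|$ for all prefixes $u$ of $c$.}
\end{equation}

We apply~\eqref{eq:rec} twice. Given $h$, let $g_h(u,v)$ be $u$ if $|h(u)|>|h(v)|$, and $v$ otherwise. This is a polynomial time function of $u,v,h(u),h(v)$. The recursion with step $g_h$ and initial value $\epsilon$ keeps a prefix that maximizes $|h|$ among those seen so far, so its values are no longer than $c$. Thus $d=S(g_h,\epsilon,c,c)$ satisfies $|h(u)|\le|h(d)|$ for all prefixes $u$ of $c$. For these $u$, the word $\R(g,h,a,u)$ is therefore no longer than the concatenation $a\cdot h(d)$, and so
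\[
\R(g,h,a,c)=S\big(\lambda u.\lambda v.\,\lmin(g(u,v),h(u)),\ a,\ a\cdot h(d),\ c\big).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemmas~\ref{lem:fp} and~\ref{lem:rec}, with~\eqref{eq:closure}, give $\BFF\subseteq\LST$. Theorem~\ref{thm:sound} is the reverse inclusion. So $\LST=\BFF$, and in particular the two classes agree at level $2$.
\end{proof}

\section{Conclusion}
The characterization of $\BFF_2$ in~\cite{HKMP22} follows from one recurrence on word lengths and three counted programs. The soundness argument uses the typing rules only through Lemma~\ref{lem:syntax}. It therefore applies to every terminating program with positive polynomial time operators whose variables and expressions can be given tiers satisfying the three conditions of that lemma. To justify more permissive typing rules for this language, it is enough to check those conditions.

\end{document}
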